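\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\title[Ramsey ultrafilters have no coanalytic base]{A short proof that Ramsey ultrafilters have no coanalytic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained one-page proof of Schilhan's theorem that a Ramsey ultrafilter cannot have a coanalytic base. It uses a single coloring of pairs and needs no forcing, games, ordinal ranks or Baire category.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the question of how simple a base for an ultrafilter can be in the projective hierarchy. All ultrafilters are nonprincipal ultrafilters on $\omega$. A \emph{base} for $\mathcal U$ is a set $X\subseteq\mathcal U$ so that every member of $\mathcal U$ has a subset in $X$. We call $\mathcal U$ \emph{Ramsey} if every $c\colon[\omega]^2\to 2$ is constant on $[x]^2$ for some $x\in\mathcal U$, or equivalently, if it is both a P-point and a Q-point. No ultrafilter has an analytic base. In \cite{Schilhan}, Schilhan constructed coanalytic bases for a P-point and for a Q-point in $L$, and proved that the two properties cannot be combined:

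\begin{thm}[{\cite[Theorem 1.3]{Schilhan}}]\label{thm:main}
No Ramsey ultrafilter has a $\mathbf\Pi^1_1$ base.
\end{thm}

This covers bases modulo finite sets as well. Namely, the finite modifications of the members of such a base form a base in our sense, and closing under finite modifications keeps a set coanalytic.

Schilhan's proof uses Mathias forcing relative to $\mathcal U$. He finds a member of $\mathcal U$ that is generic over a countable elementary submodel and quotes the theorem that all its infinite subsets are generic too. This bounds the coanalytic rank on a cofinal part of the base and leads to a Borel base.

Another route goes through a theorem of Mathias \cite{Mathias}: if $\mathcal U$ is Ramsey and $A\subseteq[\omega]^\omega$ is analytic, then for some $x\in\mathcal U$ either $[x]^\omega\subseteq A$ or $[x]^\omega\cap A=\emptyset$. Both alternatives fail when $A$ is the complement of a base, but this deduction leaves all the work to Mathias's theorem. The topological approach to that theorem is due to Louveau \cite{Louveau} and is parallel to Ellentuck's proof that analytic sets are Ramsey \cite{Ellentuck}; see \cite[Chapter 7]{Todorcevic}, and \cite{Matet}, \cite{Tsarpalias} for short treatments of the theorems of Ellentuck and Silver. There one refines the topology, proves a partition theorem for open sets, extends it to sets with the Baire property and then applies the Suslin operation. Miller's argument in \cite{Miller} works with trees instead and builds a homogeneous one in $\omega$ stages, each using an ordinal rank.

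We use none of these results. In Section~\ref{sec:closures} we show that any countably many sets, definable or not, have open closures in $[x]^\omega$ for some $x\in\mathcal U$. The simplification comes from the fact that these closures can be described before $x$ is chosen. Thus the sets on which closure fails to commute with a countable union can be put on the same list, and they turn out to be empty. In Section~\ref{sec:proof} one application of this lemma gives Theorem~\ref{thm:main}, and with two more lines Mathias's theorem.

The ingredients are classical, and our contribution is the short way of combining them. Largeness, defined below, is a version of the accept--reject method of Nash-Williams and of Galvin and Prikry \cite{GalvinPrikry}. It is closest to the notions used by Louveau and Miller, and the diagonalization is the usual one for Ramsey ultrafilters (see \cite{Mathias}). The sets $Z_t$ are modeled on those in the proof, due to Nikodym and Szpilrajn-Marczewski, that the Suslin operation preserves the Baire property (see \cite[Section 29]{Kechris}).

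\section{Making closures open}\label{sec:closures}

Fix a Ramsey ultrafilter $\mathcal U$. The letters $r,s$ denote finite subsets of $\omega$, and $s\sqsubseteq y$ means that $s$ is an initial segment of $y$. For $U\subseteq\omega$ let
$$[s,U]=\{y\in[\omega]^\omega : s\sqsubseteq y\subseteq s\cup U\}.$$
The space $[x]^\omega$ of infinite subsets of $x$ carries the usual topology inherited from $2^\omega$. The sets $[s,x]$ with $s\sqsubseteq y$ are open in it and form a neighborhood base at $y\in[x]^\omega$.

\begin{definition}
A set $Y\subseteq[\omega]^\omega$ is \emph{large at $s$} if it meets $[s,U]$ for every $U\in\mathcal U$. We let $Y^*$ be the set of $y\in[\omega]^\omega$ so that $Y$ is large at infinitely many initial segments of $y$.
\end{definition}

\begin{lemma}\label{lem:open}
For any $Y_0,Y_1,\ldots\subseteq[\omega]^\omega$ there is $x\in\mathcal U$ so that, in the space $[x]^\omega$, the closure of each $Y_j\cap[x]^\omega$ is open and equal to $Y_j^*\cap[x]^\omega$.
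\end{lemma}

\begin{proof}
For every $m\in\omega$ choose $U_m\in\mathcal U$ so that for all $j\leq m$ and $s\subseteq\{0,\dots,m\}$:
\begin{enumerate}[(a)]
 \item if $Y_j$ is not large at $s$, then $Y_j\cap[s,U_m]=\emptyset$,
 \item $Y_j$ is large at $s\cup\{n\}$ either for all $n\in U_m$ or for no $n\in U_m$.
\end{enumerate}
Each of these finitely many demands is met by some member of $\mathcal U$, by the definition of largeness for (a) and since $\mathcal U$ is an ultrafilter for (b), and we take the intersection. Color a pair $m<n$ according to whether $n\in U_m$, and let $x\in\mathcal U$ be homogeneous. As $x\cap U_{\min x}$ is infinite, we have $n\in U_m$ for all $m<n$ in $x$.

Fix $j$ and consider any nonempty $s\subseteq x$ with $m=\max s\geq j$. Since $x\in\mathcal U$ and $[s,x]\subseteq[s,U_m]$, (a) gives
\begin{equation}\label{eq:large}
 Y_j\text{ is large at }s\iff Y_j\cap[s,x]\neq\emptyset.
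\end{equation}
Now $[s,x]$ is the union of the sets $[s\cup\{n\},x]$ for $n\in x$ above $m$, and \eqref{eq:large} applies to these as well. So $Y_j$ is large at $s$ iff it is large at some such $s\cup\{n\}$, and by (b) iff it is large at all of them. By induction, whenever $s\sqsubseteq r\subseteq x$, $Y_j$ is large at $r$ iff it is large at $s$. Together with \eqref{eq:large} this leaves two cases:
\begin{enumerate}[(i)]
 \item $[s,x]\subseteq Y_j^*$ and $Y_j\cap[s,x]$ is dense in $[s,x]$,
 \item $[s,x]$ is disjoint from both $Y_j^*$ and $Y_j$.
\end{enumerate}
The open sets $[s,x]$ under consideration cover $[x]^\omega$. Hence $Y_j^*\cap[x]^\omega$ and the closure of $Y_j\cap[x]^\omega$ both equal the union of those satisfying (i).
\end{proof}

\section{Ramsey ultrafilters have no $\mathbf\Pi^1_1$ base}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U$ be Ramsey and $X\subseteq\mathcal U$ coanalytic. We will find $x\in\mathcal U$ with no subset in $X$. The set $A=[\omega]^\omega\setminus X$ is analytic and nonempty, so it is the range of a continuous $f\colon\omega^\omega\to[\omega]^\omega$. For $t\in\omega^{<\omega}$ let
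$$A_t=\{f(z): t\subseteq z\in\omega^\omega\}\qquad\text{and}\qquad Z_t=A_t^*\setminus\bigcup_{i\in\omega}A_{t^\frown i}^*.$$
Apply Lemma~\ref{lem:open} to a list of all the sets $A_t$ and $Z_t$ to get $x\in\mathcal U$. From now on we work in the space $[x]^\omega$ and write $A_t$, $A_t^*$ and $Z_t$ for their intersections with it. Thus $A_t^*$ is the closure of $A_t$ and is open.

\begin{claim}
Every $Z_t$ is empty.
\end{claim}

\begin{proof}
Being a closed set minus an open set, $Z_t$ is its own closure. Since $Z_t$ was on the list, it is therefore open. It is disjoint from $A_t$, because $A_t=\bigcup_i A_{t^\frown i}\subseteq\bigcup_i A^*_{t^\frown i}$. So it is also disjoint from the closure $A_t^*$. But $Z_t\subseteq A_t^*$.
\end{proof}

For every $s\subseteq x$, the set $[s,x]$ has two members whose intersection is $s$. One of them is outside $\mathcal U$ and hence in $A$. So $A_\emptyset$ is dense, i.e.\ $A_\emptyset^*=[x]^\omega$.

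Now let $y\in[x]^\omega$. By the Claim, if $y\in A_t^*$ then $y\in A^*_{t^\frown i}$ for some $i$. Starting from $t=\emptyset$, we obtain $z\in\omega^\omega$ so that $y$ is in the closure of $A_{z\restriction k}$ for every $k$. Choose $z_k\in\omega^\omega$ extending $z\restriction k$ with $f(z_k)\cap k=y\cap k$. Then $z_k\to z$ and $f(z_k)\to y$, so $y=f(z)\in A$. Thus no subset of $x$ is in $X$, and $X$ is not a base for $\mathcal U$.
\end{proof}

\begin{remark}
The assumption $X\subseteq\mathcal U$ only served to make $A$ nonempty and dense in $[x]^\omega$. For any nonempty analytic $A$ the same argument gives $A^*\cap[x]^\omega\subseteq A$, and Mathias's theorem follows. Namely, list $A$ as $Y_0$. By (i) and (ii), for every $n\in x$ the set $[\{n\},x]$ is contained in $A$ or disjoint from it. The same case occurs for all $n$ in some $x'\subseteq x$ with $x'\in\mathcal U$, and then $[x']^\omega$ is contained in $A$ or disjoint from it.
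\end{remark}

\begin{thebibliography}{99}

\bibitem{Ellentuck} E. Ellentuck, \emph{A new proof that analytic sets are Ramsey}, J. Symbolic Logic \textbf{39} (1974), 163--165.

\bibitem{GalvinPrikry} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Louveau} A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey}, Israel J. Math. \textbf{23} (1976), 97--116.

\bibitem{Matet} P. Matet, \emph{A short proof of Ellentuck's theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1195--1197.

\bibitem{Mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{Miller} A. W. Miller, \emph{Hechler and Laver trees}, arXiv:1204.5198 (2012).

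\bibitem{Schilhan} J. Schilhan, \emph{Coanalytic ultrafilter bases}, arXiv:1912.09138 (2019).

\bibitem{Todorcevic} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Tsarpalias} A. Tsarpalias, \emph{A note on the Ramsey property}, Proc. Amer. Math. Soc. \textbf{127} (1999), 583--587.

\end{thebibliography}

\end{document}
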